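# Optimal witnesses for the Schmidt-number vector of noisy high-dimensional Greenberger-Horne-Zeilinger states

Claude

*Autonomous unpublished manuscript*

## Abstract

The entanglement of many multilevel particles is described by a vector of Schmidt numbers with as many entries as there are bipartitions. Liu, He, Huber and Vitagliano bounded this vector by combining a covariance criterion with fidelities to Greenberger-Horne-Zeilinger (GHZ) states. Here we derive a criterion that contains both of their tests and is strictly stronger. One instance bounds every entry in closed form from the GHZ fidelity and the computational-basis populations. For $N$ particles of dimension $d\ge3$ under white noise, it certifies the vector $(d,\dots,d)$ at a visibility of order $(2/d)^N$, whereas the earlier tests need a constant visibility. Explicit decompositions show that the criterion is often optimal. We obtain the smallest entry of noisy GHZ states exactly for all $N$ and $d$. For three particles we obtain the largest entry for all $d$, and the whole vector for $d\le8$ and $d\ge36$, with one additional witness for qutrits. We also construct a state whose vector is attained by no single decomposition, settling a question left open by Liu et al.

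## 1 Introduction

Entangled states of three or more multilevel particles are now prepared with photons and superconducting circuits [1–3]. To benchmark such a source one would like to know how many levels are entangled, and across which bipartitions. For two particles the answer is the Schmidt number, which is known exactly for a maximally entangled state mixed with white noise [4]. For more particles it is the Schmidt-number vector [5]. This is much harder to determine, because different members of a decomposition can have low rank across different bipartitions.

Lower bounds on the vector have been obtained from linear entropies [5], fidelities [1,6], covariances [7] and the quantum Fisher information [8]. Its smallest entry has also been bounded by linear and semidefinite programs [6,9], which are solved instance by instance. Exact results for multipartite GHZ states mostly concern separability [10–12] and, recently, the entanglement depth of qubits [13]. An exception is the dephased GHZ state, whose smallest entry was found in Ref. [6].

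In this work we strengthen the criterion of Liu et al. [7]. Their covariance test averages the ranks over a decomposition, so a large rank across one bipartition can offset a small rank across another. We instead assign a nonnegative cost to each bipartition of small rank, and these costs cannot cancel. We then prove matching converses for noisy GHZ states, which gives a multipartite counterpart of the result of Ref. [4].

## 2 Methods

### 2.1 The Schmidt-number vector

An $N$-particle system has $\mathcal N=2^{N-1}-1$ bipartitions, or cuts, $(\alpha|\bar\alpha)$. Let $\mathrm{rk}_\alpha(\psi)$ be the Schmidt rank of a pure state across $\alpha$, and let $\mathrm{rk}^\downarrow_j(\psi)$ be the $j$-th largest of these ranks. The entries of the Schmidt-number vector are [5]

$$
\mathcal{SN}_j(\varrho)=\min_{\varrho=\sum_kp_k|\psi_k\rangle\langle\psi_k|}\ \max_k\ \mathrm{rk}^\downarrow_j(\psi_k). \tag{1}
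$$

The smallest entry $\mathcal{SN}_{\mathcal N}$ is also called the genuine multipartite entanglement dimension [6].

We call a non-increasing vector $\boldsymbol v$ *feasible* for $\varrho$ if one decomposition satisfies $\mathrm{rk}^\downarrow_j(\psi_k)\le v_j$ for all $j$ and $k$. The positive part of a number or Hermitian operator is written $[\,\cdot\,]_+$.

### 2.2 Known witnesses

Let $X^{(\alpha)}_\varrho$ be the matrix of cross-covariances between orthonormal bases of observables on $\alpha$ and $\bar\alpha$. The quantity

$$
f_\alpha(\varrho)=\mathrm{tr}|X^{(\alpha)}_\varrho|-\sqrt{(1-\mathrm{tr}\varrho_\alpha^2)(1-\mathrm{tr}\varrho_{\bar\alpha}^2)}+1 \tag{2}
$$

is at most the Schmidt number across $\alpha$ [14]. The main result of Ref. [7] is that, for feasible $\boldsymbol v$, the vector $(f_\alpha)$ lies entrywise below a vector majorized by $\boldsymbol v$. Equivalently, every set $\mathcal K$ of cuts satisfies

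$$
\sum_{\alpha\in\mathcal K}f_\alpha(\varrho)\le\sum_{j=1}^{|\mathcal K|}v_j. \tag{3}
$$

Liu et al. combine this with a second test,

$$
\langle G\rangle_\varrho\le v_{\mathcal N}. \tag{4}
$$

Here $G=\sum_\mu g_\mu^{(1)}\otimes\dots\otimes g^{(N)}_\mu$ is built from local orthonormal operator bases, and $\langle G\rangle_\psi\le\mathrm{rk}_\alpha(\psi)$ for every cut. Equation (4) includes the fidelity witness for $|\mathrm{GHZ}\rangle=d^{-1/2}\sum_{i=0}^{d-1}|i\rangle^{\otimes N}$.

## 3 Results

### 3.1 A stronger criterion for the Schmidt-number vector

Let $B_1\ge B_2\ge\dots$ be convex functions of the state. For each cut, let $Q_\alpha$ be a nonnegative concave function. Suppose that pure states obey

$$
\mathrm{rk}_\alpha(\psi)\le r\quad\Longrightarrow\quad B_r(\psi)\le Q_\alpha(\psi). \tag{5}
$$

*Then, for every vector $\boldsymbol v$ feasible for $\varrho$ and every set $\mathcal K$ of cuts,*

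$$
\sum_{j=1}^{|\mathcal K|}\big[B_{v_j}(\varrho)\big]_+\le\sum_{\alpha\in\mathcal K}Q_\alpha(\varrho). \tag{6}
$$

To prove this, take a member $\psi$ of the decomposition and order the cuts $\alpha_1,\alpha_2,\dots$ of $\mathcal K$ by non-increasing rank. The rank across $\alpha_j$ is at most $v_j$, so $[B_{v_j}(\psi)]_+\le Q_{\alpha_j}(\psi)$. Summing gives Eq. (6) for $\psi$. The left side is convex and the right side is concave, so the inequality extends to $\varrho$.

Taking all cuts and keeping the last $m=\mathcal N-j+1$ terms on the left, we obtain

$$
\mathcal{SN}_j(\varrho)\le r\quad\Longrightarrow\quad mB_r(\varrho)\le\sum_\alpha Q_\alpha(\varrho). \tag{7}
$$

Splitting bipartite witnesses into a common part and cut-dependent remainders is an idea of Huber and Sengupta [15], who used it to exclude biseparability. Equation (6) extends it to arbitrary rank vectors.

Every pure target $\Psi$ supplies functions of this kind. Let $K_\alpha=\sqrt{\Psi_\alpha}\otimes\sqrt{\Psi_{\bar\alpha}}$, where $\Psi_\alpha$ and $\Psi_{\bar\alpha}$ are its marginals. Write $\Psi=\sum_i\sqrt{\lambda_i}|ii\rangle$ across $\alpha$ and put $M_{ij}=(\lambda_i\lambda_j)^{1/4}\langle ij|\psi\rangle$. Then

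$$
|\langle\Psi|\psi\rangle|^2=|\mathrm{tr}M|^2\le\mathrm{rank}(M)\,\mathrm{tr}M^\dagger M\le\mathrm{rk}_\alpha(\psi)\,\langle K_\alpha\rangle_\psi. \tag{8}
$$

Hence Eq. (5) holds with $B_r=\langle\Psi|\varrho|\Psi\rangle/r-\langle K\rangle$ and $Q_\alpha=\langle[K_\alpha-K]_+\rangle$, for any Hermitian $K$.

For the GHZ target we choose $K=\frac1d\sum_i|i\rangle\langle i|^{\otimes N}$ and multiply through by $d$. Let $|i_\alpha j_{\bar\alpha}\rangle$ be the string equal to $i$ on $\alpha$ and to $j$ on $\bar\alpha$. We get $B_r=T/r-D$, where

$$
T=d\,\langle\mathrm{GHZ}|\varrho|\mathrm{GHZ}\rangle,\qquad D=\sum_i\langle i\dots i|\varrho|i\dots i\rangle,\qquad Q_\alpha=\sum_{i\ne j}\langle i_\alpha j_{\bar\alpha}|\varrho|i_\alpha j_{\bar\alpha}\rangle. \tag{9}
$$

Thus $D$ and $Q=\sum_\alpha Q_\alpha$ are the probabilities that a computational-basis measurement shows exactly one and exactly two distinct levels. By Eq. (7), *every state satisfies*

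$$
T\le\mathcal{SN}_j(\varrho)\left(D+\frac{Q}{\mathcal N-j+1}\right),\qquad j=1,\dots,\mathcal N. \tag{10}
$$

Since $D+Q\le1$, this implies the GHZ fidelity witness. Unlike that witness, it distinguishes between the entries. Its biseparability case, $T\le D+Q$, and the rank-one case of Eq. (8) are witnesses of Xu et al. [16].

For three particles, two ranks at most $r$ force the third to be at most $r^2$. Applying Eq. (6) to $(r^2,r,r)$ gives the refinement

$$
\mathcal{SN}_2(\varrho)\le r\quad\Longrightarrow\quad 2B_r+[B_{r^2}]_+\le Q. \tag{11}
$$

### 3.2 Recovering the covariance and fidelity tests

The functions $f_\alpha$ are convex (Appendix A.1). Let $C$ be the total dimension. With the choice $B_r=C-r$ and $Q_\alpha=C-f_\alpha$, Eq. (6) becomes Eq. (3). With $B_r=\langle G\rangle-r$ and $Q_\alpha=0$, it becomes Eq. (4).

Therefore, on every state, Eq. (6) excludes each vector that the method of Ref. [7] excludes. In the rest of the paper $B_r$ and $Q_\alpha$ refer to the choice in Eq. (9).

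### 3.3 Exact results for noisy GHZ states

Call a state *GHZ-symmetric*, in analogy with Ref. [17], if it is invariant under two kinds of operations:

- simultaneous permutations of the levels of all particles;
- local phases $|i\rangle_n\mapsto e^{\mathrm i\phi_{n,i}}|i\rangle_n$ with $\sum_n\phi_{n,i}=0$ for every $i$.

Throughout, $1\le r<d$. *Every GHZ-symmetric state with $T\ge D$ satisfies*

$$
\mathcal{SN}_{\mathcal N}(\varrho)\le r\iff T\le r(D+Q). \tag{12}
$$

This covers GHZ states under white noise, local depolarization and local dephasing, including noise strengths that differ between particles.

We now specialize to white noise,

$$
\varrho_p=p\,|\mathrm{GHZ}\rangle\langle\mathrm{GHZ}|+(1-p)\frac{\mathbb 1}{d^N},\qquad x=\frac{p\,d^N}{1-p}. \tag{13}
$$

In units of $(1-p)/d^N$ we have $T=d(x+1)$, $D=x+d$ and $Q_\alpha=d(d-1)$. Equation (10) certifies that at least $\mathcal N-m+1$ entries exceed $r$ as soon as

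$$
x>x_m:=\frac{d}{d-r}\left[r-1+r(d-1)\frac{\mathcal N}{m}\right]. \tag{14}
$$

**Smallest entry.** By Eq. (12), for all $N$, $d$ and $r$,

$$
\mathcal{SN}_{\mathcal N}(\varrho_p)\le r\iff x\le x_1. \tag{15}
$$

**Largest entry.** For $N=3$ and all $d$ and $r$,

$$
\mathcal{SN}_1(\varrho_p)\le r\iff x\le x_{\mathcal N}=\frac{d(rd-1)}{d-r}. \tag{16}
$$

The same holds for every $N$ if $(r-s)(s+1)\le rq^2$, where $d=qr+s$ with $0\le s<r$. This condition is met when $r\le2$, when $r$ divides $d$, and when $r^2\le d$. Necessity in Eq. (16) also follows from Ref. [4] after a local projection across one cut. The new part is a decomposition that works for all cuts at once.

**Middle entry.** Let $N=3$ and $\bar r=3r^2/(2r+1)$. Put $x'=d(\bar rd-1)/(d-\bar r)$ if $d>\bar r$, and $x'=\infty$ otherwise. The inequality in Eq. (11) reads $x\le\min\{x_2,x'\}$, and it is tight:

$$
\mathcal{SN}_2(\varrho_p)\le r\iff x\le\min\{x_2,x'\}. \tag{17}
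$$

There are two qualifications. When both $9\le d\le35$ and $d/4<r<3d/4$, we claim only the implication from left to right. For $(d,r)=(3,2)$, Eq. (17) is replaced by

$$
\mathcal{SN}_2(\varrho_p)\le2\iff x\le\frac{41+8\sqrt7}{3}, \tag{18}
$$

which lies slightly below $x_2=21$.

The proofs are in Appendices A.2–A.6. For $r=1$ these formulas reproduce the known thresholds for full separability [10,11] and for biseparability of qubits [12].

### 3.4 Comparison with earlier methods

By convexity, $f_\alpha(\varrho_p)$ and $\langle G\rangle_{\varrho_p}$ are at most $1+(d-1)p$, for any local bases. The vector $(r,\dots,r)$ therefore passes both tests of Ref. [7] whenever $p\le(r-1)/(d-1)$, however large $N$ is. For the same reason, the linear-entropy method [5] needs $p^2>(1-1/r)/(1-1/d)$.

In contrast, Eq. (14) shows that *all* entries exceed $r$ once $p>x_1/(x_1+d^N)$, which is $O((2/d)^N)$ at fixed $d$. For $2\le r<d$ the improvement is thus exponential in $N$.

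The gain is already substantial for three qutrits, the main example of Ref. [7]. There $\mathrm{tr}|X^{(\alpha)}|=8p/3$ and the marginal purities are $1/3$ and $(1+2p^2)/9$. Hence $f_\alpha=1+8p/3-\sqrt{(16-4p^2)/27}$, while $T=(1+26p)/9$. This leads to Table 1.

**Table 1.** Visibility above which the three-qutrit state $\varrho_p$ is certified to have at least the given vector.

| Vector | (2,2,1) | (2,2,2) | (3,2,2) | (3,3,2) | (3,3,3) |
|---|---|---|---|---|---|
| Eq. (3) with the GHZ fidelity | 0.286 | 0.308 | 0.648 | 0.654 | 0.654 |
| This work | 0.100 | 0.250 | 0.357 | 0.434 | 0.591 |
| Exact value | $\frac1{10}$ | $\frac14$ | $\frac5{14}$ | $\frac{41+8\sqrt7}{122+8\sqrt7}$ | $\frac{13}{22}$ |

Table 2 compares Eq. (15) with the linear program of Cobucci and Tavakoli [6]. Their three-qutrit values turn out to be optimal, while the four-particle values listed are not. Since Eq. (15) is exact, no relaxation, including those of Ref. [9], can improve on it for these states.

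**Table 2.** Visibility above which $\mathcal{SN}_{\mathcal N}(\varrho_p)>r$ is certified. The first two rows are quoted from Ref. [6].

| $(N,d,r)$ | (3,3,1) | (3,3,2) | (4,3,1) | (4,3,2) | (4,4,3) |
|---|---|---|---|---|---|
| Fidelity | 0.3077 | 0.6538 | 0.3250 | 0.6625 | 0.7490 |
| Linear program | 0.2500 | 0.5909 | 0.2203 | 0.6029 | 0.6503 |
| Eq. (15) | $\frac14$ | $\frac{13}{22}$ | $\frac7{34}\approx0.2059$ | $\frac{29}{56}\approx0.5179$ | $\frac{65}{129}\approx0.5039$ |

### 3.5 A vector that no single decomposition attains

Each entry in Eq. (1) is optimized separately. Liu et al. note that a $4\times3\times2$ state might have $(4,2,2)$ and $(3,3,2)$ feasible without $(3,2,2)$ being feasible, and they leave its existence open [7]. Such a state exists. For $(a,b)\neq(0,0)$ let

$$
|\psi_{a,b}\rangle=a\big(|000\rangle+|101\rangle\big)+b\big(|021\rangle+|120\rangle\big)+(a+b)|210\rangle+(a-b)|311\rangle. \tag{19}
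$$

For each particle, the vectors multiplying its different levels have disjoint supports. The rank is therefore the number of these vectors that are nonzero. The ranks are $(4,2,2)$ if $ab=0$, $(3,3,2)$ if $a=\pm b$, and $(4,3,2)$ otherwise. Now take

$$
\varrho\propto|\psi_{1,0}\rangle\langle\psi_{1,0}|+|\psi_{0,1}\rangle\langle\psi_{0,1}|=\tfrac12\big(|\psi_{1,1}\rangle\langle\psi_{1,1}|+|\psi_{1,-1}\rangle\langle\psi_{1,-1}|\big).
$$

Every member of every decomposition lies in the range of $\varrho$, so it has the form (19). The Schmidt-number vector is thus $(3,2,2)$, yet no pure state in the range has ranks bounded by $(3,2,2)$.

## 4 Conclusions and Outlook

We have derived a criterion for the Schmidt-number vector that contains the tests of Ref. [7] and improves on them exponentially for noisy GHZ states. In its GHZ form it needs only the fidelity and two probabilities from a single measurement setting. Matching decompositions give exact thresholds, including the complete vector of the three-qutrit GHZ state under white noise.

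Finitely many three-particle cases of Eq. (17) remain open. For $N\ge4$ we only bound the intermediate entries, and likewise the largest entry outside the stated range. It would also be interesting to know for which other targets Eq. (8) yields optimal witnesses.

## A Appendix

### A.1 Convexity of Eq. (2)

Let $\{g_k\}$ and $\{g'_k\}$ be orthonormal Hermitian bases on the two sides, with the shorter list padded by zeros. Using $\sum_k\mathrm{Var}(g_k)=d_\alpha-\mathrm{tr}\varrho_\alpha^2$, we have for $t>0$

$$
\sum_kX_{kk}-\frac{t^2(1-\mathrm{tr}\varrho_\alpha^2)+t^{-2}(1-\mathrm{tr}\varrho_{\bar\alpha}^2)}2=\frac{t^2(d_\alpha-1)+t^{-2}(d_{\bar\alpha}-1)}2-\frac12\sum_k\mathrm{Var}\big(tg_k-t^{-1}g'_k\big).
$$

The right side is convex in $\varrho$, because variances are concave. The supremum of the left side over $t$ and the bases is $f_\alpha-1$. Hence $f_\alpha$ is convex. ∎

### A.2 Proof of Eq. (12)

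From here on vectors and states need not be normalized. The quantities $T$, $D$ and $Q_\alpha$ are linear in the state, and $T\le dD$ by the Cauchy–Schwarz inequality.

We *twirl*, that is, average over the symmetries of Section 3.3, as is customary for qubits [10,13,17]. An element $|z\rangle\langle z'|$ survives the phase average only if, for every level $i$, the difference $\delta_{z_n,i}-\delta_{z'_n,i}$ is independent of $n$. For $z\ne z'$ this forces both strings to be constant. A twirled state is therefore fixed by $T$, $D$ and the populations of its non-constant strings.

This gives a *completion rule*. Suppose that $\varrho$ and $\sigma$ are twirled, have the same $T$ and $D$, and no non-constant string is more populated in $\sigma$ than in $\varrho$. Then $\varrho-\sigma$ is a nonnegative combination of product basis states. Since twirling uses only local unitaries, $\varrho$ inherits any rank bounds satisfied by the vectors from which $\sigma$ was built.

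Necessity in Eq. (12) is Eq. (10). For sufficiency, let $\Gamma_r=\sum_{i<r}|i\rangle^{\otimes N}$. It has rank $r$ across every cut and $(T,D,Q)=(r^2,r,0)$. If $D\le T\le rD$, a nonnegative mixture of $\Gamma_1$ and $\Gamma_r$ reproduces $T$ and $D$, and the rule applies.

Otherwise $rD<T\le dD$. Let $P$ project onto $r$ Fourier modes of $\mathbb C^d$, and put $\phi_\alpha=\sum_{ij}P_{ij}|i_\alpha j_{\bar\alpha}\rangle$. This vector has rank $r$ across $\alpha$, $(T,D)=(r^2,r^2/d)$ and $Q_\alpha=B_r$. It populates no other strings.

Mix $\Gamma_r$ with the $\phi_\alpha$ so as to reproduce $T$ and $D$, giving the $\phi_\alpha$ weights proportional to $Q_\alpha(\varrho)$. The twirled mixture $\sigma$ has $Q(\sigma)=B_r(\sigma)=B_r(\varrho)\le Q(\varrho)$. Thus $Q_\alpha(\sigma)\le Q_\alpha(\varrho)$ for each cut, and the rule applies again. ∎

### A.3 Building blocks for the decompositions

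It suffices to decompose $\varrho_p$ at the threshold, since smaller $x$ is reached by adding white noise. We now include particle permutations in the twirl.

For $N=3$, let $R$ be the total population of strings with three distinct levels. There are $d(d-1)(d-2)$ such strings, and $3d(d-1)$ strings with two levels.

**Seeds.** The *cut matrix* of $\psi$ across $\alpha$ has entries $\langle i_\alpha j_{\bar\alpha}|\psi\rangle$. Call $\psi$ an *$(r,m)$-seed* if across $m$ cuts it has rank $r$ and its cut matrix is an orthogonal projector of rank $r$, while $Q_\alpha=0$ for the other cuts.

A seed has $T=r^2$, and $Q_\alpha=B_r=r-D=:w$ on each of its $m$ cuts. Seeds on disjoint sets of levels with the same $m$ cuts can be added. The sum is a seed, and $r$, $D$, $w$ and $R$ add.

Let $m=\mathcal N$ or $(N,m)=(3,2)$. We claim that $\mathcal{SN}_{\mathcal N-m+1}(\varrho_p)\le r$ at $x=x_m$ if some $(r,m)$-seed satisfies two conditions:

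- **(i)** $w\ge r(d-r)/(d+m/\mathcal N)$.
- **(ii)** After twirling, no string with three or more levels is more populated than the two-level strings. For $N=3$ this means $R\le(d-2)Q/3$.

Indeed, at $x=x_m$ the state has $Q=mB_r$ and $r^2B_r/T=r(d-r)/(d+m/\mathcal N)$. Give the seed the weight $B_r/w$, and give $\Gamma_r$ the weight $T/r^2-B_r/w$, which is nonnegative by (i). The mixture reproduces $T$ and $B_r$, hence also $D$ and $Q$. After twirling, its two-level populations are all equal. By (ii) the completion rule applies.

**Fourier vectors.** Let $N=3$, $n\le d$ and $\omega=e^{2\pi\mathrm i/n}$. Let $\mu$ be a probability distribution on the triples $t\in\mathbb Z_n^3$ with $t_1+t_2+t_3=0$. Suppose its marginals are uniform on sets of sizes $r_1,r_2,r_3$. Put

$$
\psi_{ijk}=\frac rn\sum_t\mu(t)\,\omega^{it_1+jt_2+kt_3},\qquad i,j,k\in\mathbb Z_n.
$$

The rank across particle $\alpha$ is $r_\alpha$, and the cut matrix is $r/r_\alpha$ times a projector onto $r_\alpha$ Fourier modes. Therefore

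$$
T=r^2,\qquad D=r^2/n,\qquad Q_\alpha=B_{r_\alpha},\qquad D+Q+R=r^2n\sum_t\mu(t)^2.
$$

It follows that $R\le(n-2)Q/3$ is equivalent to

$$
n\sum_t\mu(t)^2\le\frac{n+1}3\left(\frac1{r_1}+\frac1{r_2}+\frac1{r_3}\right)-1. \tag{20}
$$

### A.4 Proof of Eq. (16)

Write $d=qr+s$. For $m=\mathcal N$, condition (i) reads

$$
D\le\frac{r(r+1)}{d+1}=\frac{r^2}d+\frac{r(d-r)}{d(d+1)}. \tag{21}
$$

**Any $N$.** Split the levels into $r-s$ classes of size $q$ and $s$ classes of size $q+1$. Put

$$
\psi=\sum_{\text{classes }c}\frac1{|c|}\Big(\sum_{i\in c}|i\rangle\Big)^{\otimes N}.
$$

This is a sum of $r$ rank-one seeds. A string has population $|c|^{-2}$ if all its levels lie in one class $c$, and zero otherwise. Enlarging the set of levels cannot increase this value, which gives (ii).

Here $D=(rq+r-s)/[q(q+1)]$. After clearing denominators, Eq. (21) becomes $(r-s)(s+1)\le rq^2$. In particular this settles $r\le2$.

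**$N=3$ and odd $r=2h+1\ge3$.** On integer triples in $[-h,h]^3$ with zero sum, let

$$
\mu(t)=\frac{\max_i|t_i|}{r\,h(h+1)}.
$$

This is a discrete version of the hexagonal solution of the Colonel Blotto game [18]. For fixed $t_1$ with $|t_1|=a$, the numerators sum to $a(a+1)+2\sum_{k=a+1}^hk=h(h+1)$. The marginals are therefore uniform.

There are $6k$ triples with maximum $k$, so $\sum\mu^2=3/(2r^2)$. Equation (20) becomes $3n\le2r(n+1-r)$, which holds for all $n>r\ge3$. Taking $n=d$ gives a seed with $D=r^2/d$, as required.

**$N=3$ and even $r\ge4$.** Add the rank-one seed on $q$ levels to the hexagonal seed of rank $r-1$ on the other $d-q\ge r$ levels. Both satisfy (ii), so the sum does too. Moreover,

$$
D=\frac1q+\frac{(r-1)^2}{d-q}=\frac{r^2}d+\frac{s^2}{d\,q(d-q)}.
$$

Since $s\le d-r$, Eq. (21) follows once $s(d+1)\le rq(d-q)$. For $q\ge2$ this holds because $q(d-q)\ge3d/2\ge d+1$. For $q=1$ we have $2s\le d-1$, so $s(d+1)\le(s+1)(d-1)\le r(d-1)$. ∎

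### A.5 Proof of Eq. (17)

Necessity is Eq. (11). Sufficiency for $r=1$ follows from Eq. (16). Let $r\ge2$ and $d\ge4$. Put $\ell=\min\{r,d-r\}$, and now write $d=q\ell+s$ with $0\le s<\ell$.

**Case 1: $r^2\le d$.** For $n\in\{r^2,d\}$, let $\mu$ be uniform on the triples $(a,rb,-a-rb)$ with $0\le a,b<r$. The ranks are $(r,r,r^2)$. Equation (20) reduces to $2n\ge3r+1$, which holds.

The vector $\Gamma_r$ and these two vectors have $T/D=r$, $r^2$ and $d$, respectively. All three satisfy $2B_r+[B_{r^2}]_+=Q$. The left side is linear in $(T,D)$ on each of the cones $r\le T/D\le r^2$ and $r^2\le T/D\le d$.

At the threshold, $\varrho_p$ satisfies the same equality and lies in one of these cones. A mixture of the two vectors spanning that cone reproduces $T$, $D$ and $Q$, and has $R\le(d-2)Q/3$. The completion rule applies.

In the other cases $r^2>d$, so $B_{r^2}\le0$ and the threshold is $x_2$. We need an $(r,2)$-seed satisfying (i) and (ii).

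**Case 2: $(d-r)^2\le d<r^2$.** For $n\ge3$ and $t_1,t_2\ne0$, let $\mu=1/[n(n-1)]$ if $t_3=0$, and $\mu=1/[n(n-2)]$ otherwise. The marginals are uniform on $n-1$, $n-1$ and $n$ points. This gives an $(n-1,2)$-seed with $w=1-1/n$ and $R/Q=1/[2(n-2)]$.

Here $\ell=d-r\le q$, and $q\ge3$ unless $(d,r)=(5,3)$. Add $\ell-s$ such seeds with $n=q$ and $s$ with $n=q+1$. The sum has rank $r$ and $R/Q\le1/2\le(d-2)/3$, which is (ii). Condition (i) follows from

$$
r(d-r)-dw=\frac{s(\ell-s)}{q(q+1)}\le\frac14\le\frac23w.
$$

For $(d,r)=(5,3)$, take $n=5$, $t_1,t_2\in\{-1,0,1\}$ and

$$
\mu=\frac1{30}\begin{pmatrix}6&3&1\\3&4&3\\1&3&6\end{pmatrix}.
$$

The marginals are uniform on $3$, $3$ and $5$ points. Equation (20) reads $7/10\le11/15$, and $w=r(d-r)/d$.

**Case 3: $\ell^2>d$.** Now $2\le q<\ell$. Suppose that $P$ and $P'$ are rank-$r$ projectors on $\mathbb C^d$ with the same diagonal $(\pi_j)$, and that $P_{ij}P'_{ji}=0$ for $i\ne j$. Put

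$$
\psi_{ijk}=P_{ij}P'_{jk}/\pi_j,
$$

with $\psi_{ijk}=0$ when $\pi_j=0$. Its first and third ranks are $r$. Also $\psi_{ijj}=P_{ij}$, $\psi_{jjk}=P'_{jk}$, and $\psi_{iji}=0$ for $i\neq j$. So it is an $(r,2)$-seed, with

$$
w=\sum_j\pi_j(1-\pi_j),\qquad R\le\sum_j(1-\pi_j)^2=d-r-w.
$$

Condition (ii) holds if $d-r\le(2d-1)w/3$. This follows from (i), because $r(2d-1)\ge3d+2$.

Passing to $\mathbb 1-P$ and $\mathbb 1-P'$ exchanges $r$ and $d-r$ and preserves (i). It therefore suffices to find a pair of rank $\ell$ satisfying (i). We use two constructions.

*Banded projectors.* Suppose that $L^2\le d$, where $L=q+3$. We use the spectral tetris frames of Ref. [19]. Write $kd/\ell=n_k+\xi_k$ with $n_k$ an integer and $0\le\xi_k<1$. Form an $\ell\times d$ matrix $A$ whose columns $n_k+1$ and $n_k+2$, for $0<k<\ell$, are

$$
\sqrt{\xi_k/2}\;e_k\pm\sqrt{1-\xi_k/2}\;e_{k+1}.
$$

Every other column with index in $(n_{k-1},n_k]$ is the basis vector $e_k$.

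The rows are orthogonal with squared norm $d/\ell$, and row $k$ is supported in $[n_{k-1}+1,n_k+2]$. Hence $P=(\ell/d)A^TA$ is a projector with constant diagonal, and $P_{ij}=0$ for $|i-j|\ge L$.

Label the levels $0,\dots,d-1$. Reorder them by listing the residue classes $L-1,\dots,0$ modulo $L$, each in increasing order. Every class has at least $L$ elements, so distinct levels at distance less than $L$ move to distance at least $L$. Let $P'$ be the copy of $P$ that is banded in the new order. The pair has $w=\ell(d-\ell)/d$, which gives (i).

*Doubly stochastic matrices.* Take an $\ell\times\ell$ doubly stochastic matrix with at most $d$ nonzero entries $\pi_j$. Assign one level to each of these cells, and set $\pi_j=0$ on unused levels. Let $P_{ij}=\sqrt{\pi_i\pi_j}$ if cells $i$ and $j$ share a row, and zero otherwise. Define $P'$ likewise from the columns. This is a pair of the required kind. With $e=\ell^2/\sum_j\pi_j^2$, condition (i) becomes

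$$
d-e\le\tfrac23\,(e/\ell-1). \tag{22}
$$

If matrices with disjoint supports are averaged with weights proportional to their values of $e$, these values add. A permutation matrix has $e=\ell$. For $s=0$, averaging $q$ disjoint permutation matrices therefore gives $e=d$.

Next let $s\ge1$, $q\ge4$ and $(q+3)^2>d$. Then $q\ell\le q^2+6q+7$, so $\ell\le q+7$. Put $s'=s-1$ if $s\in\{1,\ell-1\}$, and $s'=s$ otherwise.

Let $S$ be a permutation matrix with cycles of lengths $s'$ and $\ell-s'$, or a single cycle if $s'=0$. It has no fixed point. Consider the matrix equal to $(\mathbb 1+S)/2$ on the $s'$-cycle and to $\mathbb 1$ elsewhere. It has $\ell+s'$ nonzero entries and $e=\ell(1+\tau)$, where $\tau=s'/(2\ell-s')$.

The cells outside the support of $\mathbb 1+S$ form an $(\ell-2)$-regular bipartite graph. By König's theorem they contain $q-1\le\ell-2$ disjoint permutation matrices. Averaging these in gives $e=\ell(q+\tau)$, with at most $d$ nonzero entries. Equation (22) becomes

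$$
s-\ell\tau\le\tfrac23(q-1+\tau).
$$

We check it in the three possible situations.

- If $s'=s$, the left side is $\ell\tau(1-\tau)/(1+\tau)\le(3-2\sqrt2)\ell<0.18(q+7)\le\frac23(q-1)$.
- If $s=1$, the left side is $1$ and the right side is at least $2$.
- If $s=\ell-1$, the left side is $1+2\tau$, so we need $4\tau\le2q-5$. This is clear for $q\ge5$. For $q=4$ it follows from $\tau=(\ell-2)/(\ell+2)\le9/13$.

The two constructions leave only cases with $s\geq1$, $q\le3$ and $d<36$, all of which have $\ell>d/4$. For $d\le8$ these are $(d,\ell)=(7,3)$ and $(8,3)$. They are settled by

$$
\frac15\begin{pmatrix}1&2&2\\2&3&0\\2&0&3\end{pmatrix},\qquad\frac14\begin{pmatrix}0&2&2\\2&1&1\\2&1&1\end{pmatrix},
$$

which have $e=45/7$ and $e=36/5$ and satisfy Eq. (22). ∎

### A.6 Proof of Eq. (18)

Define

$$
y=\frac{3-\sqrt7}4,\quad b=\frac1{1+y},\quad\beta=1-b,\quad c=\frac{2\beta}{1-2y},\quad\kappa=3\beta,\quad\gamma=1-4y.
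$$

Thus $\beta\approx0.0814$ and $\gamma\approx0.6458$. We will use $\beta/b=y$, $1/b+1/c=1/(2\beta)$ and $1/c-1/b=\gamma/(2\beta)$.

**The witness.** We show that every three-qutrit state with $\mathcal{SN}_2\le2$ satisfies

$$
T\le2D+bQ+cR. \tag{23}
$$

For $\varrho_p$ we have $(T,D,Q,R)=(3x+3,\,x+3,\,18,\,6)$. Equation (23) then gives $x\le3+18b+6c=(41+8\sqrt7)/3$.

By linearity and symmetry it suffices to treat a pure state whose first and third ranks are at most two. There are then unit vectors $u,u'$ with $\sum_iu_i\psi_{ijk}=\sum_ku'_k\psi_{ijk}=0$. Put

$$
U_j=|u_j|^2=Z_j+E_j,\qquad V_j=|u'_j|^2=Z_j-E_j,
$$

so that $Z$ is a probability vector. The two linear relations imply

$$
\psi_{jjj}=(1-Z_j)\psi_{jjj}-\frac{1-\kappa V_j}2\,\bar u_j\sum_{i\ne j}u_i\psi_{ijj}-\frac{1-\kappa U_j}2\,\bar u'_j\sum_{k\ne j}u'_k\psi_{jjk}+\kappa\,\bar u_j\bar u'_j\sum_{i,k\ne j}u_iu'_k\psi_{ijk}.
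$$

When we sum over $j$, each amplitude occurs exactly once on the right. The Cauchy–Schwarz inequality gives $T\le(2D+bQ+cR)\sum_jg_j$, where

$$
\begin{aligned}
g_j={}&\frac{(1-Z)^2}2+\frac{U(1-U)(1-\kappa V)^2+V(1-V)(1-\kappa U)^2}{4b}\\
&+\frac{9\beta}4\,UV\big[(1-U)(1-V)-\gamma(U_k-U_l)(V_k-V_l)\big].
\end{aligned}
$$

Here unindexed variables carry the index $j$, and $k,l$ are the other two levels. It remains to prove $\sum_jg_j\le1$.

Let $\lambda=1-\kappa Z$. Half the numerator of the second term equals

$$
\big(Z(1-Z)-E^2\big)(\lambda^2+\kappa^2E^2)+2\kappa\lambda(1-2Z)E^2.
$$

The function $\lambda^2-2\kappa\lambda(1-2Z)=(1-\kappa Z)(1-2\kappa+3\kappa Z)$ is concave on $[0,1]$, with minimum $1-2\kappa$. So this half-numerator is at most $Z(1-Z)\lambda^2-(1-2\kappa-\kappa^2/4)E^2$.

In the third term we use $UV\le Z^2$, $(1-U)(1-V)\le(1-Z)^2$, and

$$
-(U_k-U_l)(V_k-V_l)\le(E_k-E_l)^2\le2\sum_iE_i^2.
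$$

Since $\sum_jZ_j^2\le1$, the total coefficient of $\sum_iE_i^2$ in the resulting bound on $\sum_jg_j$ is at most

$$
\frac{9\beta\gamma}2-\frac{1-2\kappa-\kappa^2/4}{2b}<0.24-0.27<0.
$$

We may therefore drop these terms. With $t=1-3Z$ we have $\lambda=b+\beta t$ and $9Z(1-Z)=2-t-t^2$. What remains of the bound on $g_j$ is

$$
\frac{1-Z}2+\frac{Z(1-Z)}2\left[\frac{3\beta}2t-\beta\Big(\frac12-y\Big)t^2\right]\le\frac{1-Z}2+\frac{3\beta}4Z(1-Z)(1-3Z).
$$

Summing over $j$ gives

$$
\sum_jg_j\le1+\frac{3\beta}4\big(9Z_0Z_1Z_2-Z_0Z_1-Z_1Z_2-Z_2Z_0\big)\le1,
$$

where the last step is the arithmetic-geometric mean inequality with $\sum_jZ_j=1$. This proves Eq. (23).

**The decomposition.** For distinct $i,j,k$ let

$$
\psi_{jjj}=1,\qquad\psi_{ijj}=\psi_{jji}=-\tfrac12,\qquad\psi_{iji}=y,\qquad\psi_{ijk}=\tfrac12-y.
$$

The sums over the first index and over the third index vanish, so both of those ranks are at most two. This vector has

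$$
(T,D,Q,R)=\Big(9,\ 3,\ \tfrac94(4-\sqrt7),\ \tfrac34(4-\sqrt7)\Big).
$$

Give it the weight $8(4+\sqrt7)/9$ and give $\Gamma_2$ the weight $3$. The mixture has $(T,D,Q,R)=(3x+3,\,x+3,\,18,\,6)$ with $x=(41+8\sqrt7)/3$. Its twirl is therefore proportional to $\varrho_p$ at the threshold. ∎
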